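\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{On King's theorem for nilpotent and solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
King showed that no homeomorphism of an infinite compact metric space has fourfold topological minimal self-joinings. We extend his theorem to all groups of polynomial growth, with a bound depending only on the virtual first Betti number. The proof rests on a Boyle--Lind theorem on nonexpansive halfspaces for arbitrary finitely generated nilpotent groups. In the other direction, every finitely generated solvable group of exponential growth has a finite index subgroup with an infinite system that has topological minimal self-joinings of all orders. Examples include the lamplighter group, the groups $BS(1,n)$ and lattices in Sol.

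\smallskip\noindent
AMS classification: 37B05; 37B10, 20F16, 20F18, 22F30.

\noindent
Keywords: minimal self-joinings, expansive subdynamics, halfspaces, nilpotent groups, affine groups.
\end{abstract}

\section{Introduction}

Minimal self-joinings entered ergodic theory in 1979 with the work of Rudolph \cite{Rud}, and a topological version was proposed by del Junco \cite{dJ}. It asks that distinct points move as independently as the acting group allows. Let $G$ be a countable group with center $Z$, and let $X$ be a \emph{$G$-system}, that is, a compact metric space on which $G$ acts by homeomorphisms. A pair $(x,zx)$ with $z\in Z$ cannot leave the graph of $z$, so such pairs have to be set aside. We say that $X$ has \emph{$n$-fold topological minimal self-joinings} (TMSJ) if, for every $r\le n$, any $r$ points lying in different $Z$-orbits form a tuple with dense $G$-orbit in $X^r$.

For $G=\Z$, King \cite{King} constructed an infinite system with twofold TMSJ and proved that there is none with fourfold TMSJ. Thus the topological theory, unlike the measurable one, stops at a finite order. The problem of extending this to other groups was recently taken up by Bitar, Donoso and Petite \cite{BDP}, who credit Hochman with bringing it to their attention. Using the nondeterministic horoballs of \cite{DMP}, they excluded order $2d+2$ for finitely generated abelian groups of rank $d$, and order $4d+2$ for the Heisenberg groups $H_{2d+1}(\Z)$. See \cite{KKL} for an application. As far as we know, these are the best results to date.

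This paper settles the problem for all groups of polynomial growth and shows that, up to finite index, no other finitely generated solvable group satisfies King's theorem. The first result is:

\begin{theorem}\label{thm:king}
Let $G$ be a finitely generated group with a nilpotent subgroup $N$ of finite index, and let $b=\dim\Hom(N,\R)$. Then no infinite $G$-system has $(2b+2)$-fold TMSJ.
\end{theorem}

The bounds of \cite{King} and \cite{BDP} are special cases. Note that neither the nilpotency class nor the degree of growth appears. The reason is the next theorem. A nonzero character $\chi\in\Hom(G,\R)$ is called \emph{nondeterministic} for $X$ if for every $\varepsilon>0$ there are $x\ne y$ such that $d(gx,gy)\le\varepsilon$ whenever $\chi(g)\ge0$.

\begin{theorem}\label{thm:half}
Let $G$ be an infinite finitely generated nilpotent group and $X$ an infinite $G$-system. Then $0$ lies in the convex hull of the nondeterministic characters.
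\end{theorem}

For $\Z^d$, the existence of one such character is the theorem of Boyle and Lind \cite{BL}. Statements of the present type for abelian and Heisenberg groups are in \cite{DMP,BDP}, where the Heisenberg case uses an explicit description of the horofunctions of the Kor\'anyi metric. We need no such description. Instead we treat the failure of the theorem as a control problem in the asymptotic cone. In particular, the commutator subgroup of $G$ never acts expansively on an infinite $G$-system; compare the results on distortion in \cite{CFKP}.

Finally, there is a converse:

\begin{theorem}\label{thm:solv}
A finitely generated solvable group is virtually nilpotent if and only if none of its finite index subgroups has an infinite system with TMSJ of all orders. More precisely, if it is not virtually nilpotent, then some finite index subgroup has an infinite system in which every finite tuple of distinct points has dense orbit.
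\end{theorem}

For $BS(1,n)$ with $n\ge2$, for $(\Z/p)\wr\Z$ with $p$ prime, and for $\Z^2\rtimes_A\Z$ with $A\in SL_2(\Z)$ of trace greater than $2$, there is no need to pass to a subgroup. The systems come from affine groups over local fields. Over $\R$ and $\C$ they are homogeneous spaces, and over the other local fields they are spaces of labelings of a tree, built by a random construction.

\section*{Part I\quad General theory}

\section{Halfspaces and coding}

\subsection{Definitions}
Throughout Part I, except in subsection \ref{ss:king}, $G$ is an infinite finitely generated nilpotent group and $X$ is a $G$-system. We write $|g|$ for a word length and $B_R=\{g:|g|\le R\}$.

The quotient of $G$ by its finite torsion subgroup is a cocompact lattice in a simply connected nilpotent Lie group. We identify this Lie group with its Lie algebra $\mathfrak g$, with the Campbell--Hausdorff product $*$, and write $\bar g\in\mathfrak g$ for the image of $g\in G$. Choose a splitting $\mathfrak g=V_1\oplus\dots\oplus V_c$ such that the sums $V_i\oplus\dots\oplus V_c$ form the lower central series, and give each $V_i$ a Euclidean norm. The first coordinate is a homomorphism $\pi:G\to V_1$. The characters of $G$ are the maps $\chi(g)=\langle\chi,\pi(g)\rangle$ with $\chi\in V_1$. The \emph{halfspace} of $\chi\neq0$ is
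$$H_\chi=\{g:\chi(g)\ge0\}.$$

Fix $\varepsilon>0$. Two points $x,y$ are \emph{close on} $E\subset G$ if $d(gx,gy)\le\varepsilon$ for all $g\in E$. As in \cite{BL}, we say that $E$ \emph{codes} $F$ if every pair which is close on $E$ is close on $F$. Coding is transitive and compatible with unions. If $E$ codes $F$, then $Eh$ codes $Fh$ for all $h\in G$.

Let $\Sigma_\varepsilon$ be the set of unit vectors $\chi$ for which some pair of distinct points is close on $H_\chi$. We call $\varepsilon$ an \emph{expansivity constant} if no two distinct points are close on all of $G$. If it is not one, then $\Sigma_\varepsilon$ is the whole unit sphere.

\subsection{Some lemmas}

\begin{lemma}\label{lem:finite}
Let $\varepsilon$ be an expansivity constant. A unit vector $\chi$ lies outside $\Sigma_\varepsilon$ if and only if the identity $e$ is coded by a finite set on which $\chi>0$. In particular $\Sigma_\varepsilon$ is compact.
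\end{lemma}

\begin{proof}
Suppose that $\chi\notin\Sigma_\varepsilon$, and choose $h$ with $\chi(h)>0$. A pair which is close on $H_\chi h$ lies on the diagonal. Hence the closed sets
$$\{(x,y): x,y\text{ are close on }F,\ d(x,y)\ge\varepsilon\},\qquad F\subset H_\chi h\text{ finite},$$
have empty intersection. By compactness one of them is empty, and that $F$ codes $e$.

Conversely, let $F$ code $e$, with $\chi\ge c_0>0$ on $F$. Since $Fg$ codes $g$, the set $\{\chi\ge t\}$ codes $\{\chi\ge t-c_0\}$ for every $t$. So $H_\chi$ codes $G$, and $\chi\notin\Sigma_\varepsilon$. The last assertion holds because positivity on a finite set is an open condition on $\chi$.
\end{proof}

The next lemma says that if $\Sigma_\varepsilon$ lies in an open hemisphere, then coding can be steered along prescribed curves in $V_1$.

\begin{lemma}\label{lem:track}
Let $\varepsilon$ be an expansivity constant, and suppose that $0$ is not in the convex hull of $\Sigma_\varepsilon$. Then there are a nonempty open set $W\subset V_1$ and a constant $K$ with the following property. For any $g\in G$ and $w_1,\dots,w_m\in W$, the element $g$ is coded by the set of endpoints $g_m$ of the sequences $g=g_0,g_1,\dots,g_m$ satisfying
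\begin{equation}\label{eq:track}
|g_jg_{j-1}^{-1}|\le K,\qquad |\pi(g_j)-\pi(g)-(w_1+\dots+w_j)|\le K\qquad(1\le j\le m).
\end{equation}
\end{lemma}

\begin{proof}
There are a unit vector $v$ and $\delta\in(0,1)$ such that $\langle\chi,v\rangle<-2\delta$ on $\Sigma_\varepsilon$. Let $W=\{w:|w-v|<\delta\}$. By Lemma \ref{lem:finite} and compactness, there are constants $c_0,M>0$ such that every unit $\chi$ with $\langle\chi,v\rangle\ge-2\delta$ has a set $F_\chi$ which codes $e$ and satisfies
$$\chi(f)\ge c_0,\qquad |f|\le M,\qquad|\pi(f)|\le M\qquad(f\in F_\chi).$$
Put $C=\max\{2/\delta,(M^2+1)/(2c_0)\}$ and $z_j=\pi(g)+w_1+\dots+w_j$.

Fix $j$, and consider $h\in G$ such that $y=z_{j-1}-\pi(h)$ has norm at most $C+2$. Call $h$ \emph{ready} if $|y|\le C$ or $\langle y,w_j\rangle\le-|w_j|^2/2$. In either case
$$|z_j-\pi(h)|=|y+w_j|\le C+2.$$
If $h$ is not ready, then $\chi=y/|y|$ satisfies $\langle\chi,w_j\rangle>-2/C\ge-\delta$, and so $\langle\chi,v\rangle\ge-2\delta$. Hence $h$ is coded by $F_\chi h$, and for $f\in F_\chi$ we have
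$$|z_{j-1}-\pi(fh)|^2\le|y|^2-2c_0C+M^2\le|y|^2-1 .$$
We repeat this replacement for those elements $fh$ which are not ready. It stops after at most $(C+2)^2$ rounds. Thus $h$ is coded by ready elements $h'$ with $|h'h^{-1}|\le M(C+2)^2$. Induction on $j$ proves the lemma with $K=\max\{C+2,M(C+2)^2\}$.
\end{proof}

\section{Nilpotent groups}

\subsection{The asymptotic cone}
Let $\delta_t$ be the linear map of $\mathfrak g$ which multiplies $V_i$ by $t^i$, and let $\|x\|=\max_i|x_i|^{1/i}$. We use two standard facts, due to Guivarc'h \cite{Gui} and Pansu \cite{Pan}; see also \cite{Br14}.

\begin{enumerate}
\item[(a)] There is a constant $C$ such that $C^{-1}\|\bar g\|-C\le|g|\le C\|\bar g\|+C$ for all $g\in G$.
\item[(b)] The polynomial group laws $x*_Ry=\delta_{1/R}(\delta_Rx*\delta_Ry)$ converge coefficientwise, as $R\to\infty$, to a group law $*_\infty$. Its one-parameter subgroups are the lines through $0$, the maps $\delta_t$ are automorphisms of it, and $V_1$ generates its Lie algebra.
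\end{enumerate}
By cocompactness and (b), every $x\in\mathfrak g$ is of the form $\lim_{R\to\infty}\delta_{1/R}\bar h_R$ with $h_R\in G$.

\begin{proposition}\label{prop:ball}
Under the hypotheses of Lemma \ref{lem:track}, for every sufficiently large $R$ there is $h_R\in G$ such that $B_{R/2}h_R$ codes $B_R$.
\end{proposition}

\begin{proof}
Let $S$ be the subsemigroup of $(\mathfrak g,*_\infty)$ generated by the elements $tw$ with $t>0$ and $w\in W$. It is invariant under the dilations. Since $W$ generates the Lie algebra, $S$ has nonempty interior, by the accessibility theorem of Jurdjevic and Sussmann \cite{JS}. Say $s_0*_\infty U\subset S$, where $U$ is a neighborhood of $0$.

By (a), there is a compact symmetric set $\Omega$ containing $\delta_{1/R}\bar g$ for all $R\ge1$ and $g\in B_R$. Choose $\lambda$ with $\delta_\lambda U\supset\Omega$, and let $x_*=\delta_\lambda s_0$. Then $x_**_\infty\Omega\subset S$. So for every $x\in\Omega$ there are $t_i>0$ and $v_i\in W$ such that
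\begin{equation}\label{eq:steer}
(t_kv_k)*_\infty\dots*_\infty(t_1v_1)*_\infty x=x_* .
\end{equation}
Choose $h_R$ with $\delta_{1/R}\bar h_R\to x_*$.

Suppose that, along a sequence $R\to\infty$, some $g^R\in B_R$ is not coded by $B_{R/2}h_R$. We may assume that $\delta_{1/R}\bar g^R\to x\in\Omega$. Take $t_i,v_i$ as in (\ref{eq:steer}). Apply Lemma \ref{lem:track} to $g^R$ and to the list $w_1,\dots,w_m$ consisting of $\lfloor t_1R\rfloor$ copies of $v_1$, then $\lfloor t_2R\rfloor$ copies of $v_2$, and so on. We obtain a sequence $g^R=g_0,\dots,g_m$ which satisfies (\ref{eq:track}) and has $g_m\notin B_{R/2}h_R$.

Put $x_j=\delta_{1/R}\bar g_j$ and $f_j=g_jg_{j-1}^{-1}$. By (a), the $x_j$ are bounded uniformly in $R$. We have $x_j=(\delta_{1/R}\bar f_j)*_Rx_{j-1}$ and $\delta_{1/R}\bar f_j=R^{-1}\pi(f_j)+O(R^{-2})$. Taylor's formula therefore gives
$$x_j-x_{j-1}=R^{-1}A_R(x_{j-1})\pi(f_j)+O(R^{-2}),$$
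where $A_R(y)$ is the derivative at $0$ of $u\mapsto u*_Ry$. By (b), $A_R\to A_\infty$ locally uniformly.

The piecewise linear curves through the points $x_j$ at times $j/R$ are uniformly Lipschitz. Along a subsequence they converge uniformly to a curve $x(t)$ with $x(0)=x$. The step functions $t\mapsto\pi(f_{\lceil tR\rceil})$ are uniformly bounded. By (\ref{eq:track}) they converge weakly to the function $u$ which takes the values $v_1,\dots,v_k$ on consecutive intervals of lengths $t_1,\dots,t_k$. Hence
$$x(t)=x+\int_0^tA_\infty(x(s))u(s)\,ds .$$
The solution of this equation ends at the left hand side of (\ref{eq:steer}). Thus $\delta_{1/R}\bar g_m\to x_*$, and
$$\delta_{1/R}\big(\overline{g_mh_R^{-1}}\big)=(\delta_{1/R}\bar g_m)*_R(-\delta_{1/R}\bar h_R)\to0 .$$
By (a), $|g_mh_R^{-1}|=o(R)$. This contradicts $g_m\notin B_{R/2}h_R$.
\end{proof}

\subsection{Nondeterministic halfspaces}

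\begin{proof}[Proof of Theorem \ref{thm:half}]
We first show that $0$ lies in the convex hull of each $\Sigma_\varepsilon$. Suppose not. Then $\varepsilon$ is an expansivity constant and Proposition \ref{prop:ball} applies. Iterating it, we find $R_0$ such that every ball $B_R$ is coded by some translate $B_{R_0}h$.

Partition $X$ into finitely many sets, say $p$ of them, such that points in the same set are close on $B_{R_0}$. Take $p+1$ distinct points of $X$. For each $R$, the corresponding $h$ maps two of them into the same set. These two are close on $B_{R_0}h$, and hence on $B_R$. The same pair occurs for arbitrarily large $R$, so it is close on $G$. This is a contradiction.

The sets $\Sigma_\varepsilon$ are compact and decrease as $\varepsilon\to0$. Their intersection is the set of nondeterministic unit vectors. If it lay in an open hemisphere, then so would some $\Sigma_\varepsilon$, which we have just excluded.
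\end{proof}

\subsection{King's theorem}\label{ss:king}

\begin{lemma}\label{lem:center}
Let $G$ be a countable group with center $Z$, and $X$ an infinite $G$-system with twofold TMSJ. Then there is $\varepsilon_0>0$ such that every $z\in Z$ with $\sup_qd(q,zq)\le\varepsilon_0$ acts trivially.
\end{lemma}

\begin{proof}
Let $\bar Z$ be the closure of the image of $Z$ in the Polish group $\operatorname{Homeo}(X)$, and fix $x\in X$. Each $\varphi\in\bar Z$ commutes with $G$. So the orbit of $(x,\varphi x)$ lies in the graph of $\varphi$, and therefore $\varphi x\in Zx$. Since $X$ is minimal, $\varphi$ is determined by $\varphi x$. Thus $\bar Z$ is countable, and a countable Polish group is discrete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:king}]
Suppose that $X$ is infinite and has $(2b+2)$-fold TMSJ. Then $X$ is minimal, so $G$ is infinite. As $G$ is amenable, there is an invariant probability measure $\mu$ on $X$. It has no atoms, since there are no finite orbits. Choose $\varepsilon\le\varepsilon_0$ so small that every closed ball of radius $\varepsilon$ has measure less than $1/(b+1)$.

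Write $G=FN$ with $F$ finite. Apply Theorem \ref{thm:half} to $N$. By Carath\'eodory's theorem, there are nondeterministic characters $\chi_0,\dots,\chi_b$ of $N$, possibly with repetitions, whose convex hull contains $0$. Their halfspaces cover $N$, so the sets $E_i=FH_{\chi_i}$ cover $G$. The elements of $F$ are uniformly continuous. Hence there are pairs $x_i\ne y_i$ with
$$d(gx_i,gy_i)\le\varepsilon\qquad(g\in E_i).$$

Each $E_i$ contains a right translate of every finite subset of $G$. By minimality, $E_ix_i$ is therefore dense in $X$. If $y_i=zx_i$ with $z\in Z$, it would follow that $d(q,zq)\le\varepsilon$ for all $q$, and Lemma \ref{lem:center} would give $x_i=y_i$. So $x_i$ and $y_i$ lie in different $Z$-orbits.

Let $p_1,\dots,p_r$, with $r\le2b+2$, represent the different $Z$-orbits of all the $x_i$ and $y_i$. Write $x_i=z_ip_{a(i)}$ and $y_i=z_i'p_{a'(i)}$, where $z_i,z_i'\in Z$ and $a(i)\ne a'(i)$. Since the $E_i$ cover $G$ and the $z_i,z_i'$ are central, the orbit of $(p_1,\dots,p_r)$ lies in the closed set
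$$\bigcup_{i=0}^b\{q\in X^r:d(z_iq_{a(i)},z_i'q_{a'(i)})\le\varepsilon\}.$$
Each of these $b+1$ sets has $\mu^r$-measure less than $1/(b+1)$. So the orbit is not dense, which is a contradiction.
\end{proof}

\section*{Part II\quad Examples and applications}

Let $k$ be a local field and $\Aff(k)$ the group of maps $z\mapsto\lambda z+\beta$ with $\lambda\neq0$. We call $\lambda$ the \emph{multiplier}. A closed subgroup $L\le\Aff(k)$ is \emph{expanding} if it contains all translations and has a multiplier of absolute value different from $1$. When $k=\R$ we also require that all its multipliers be positive. The next two sections prove:

\begin{theorem}\label{thm:aff}
Every expanding group $L$ acts continuously on an infinite compact metrizable space in such a way that every finite tuple of distinct points has dense orbit.
\end{theorem}

By continuity, the conclusion passes to every dense subgroup of $L$.

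\section{The archimedean case}

Let $k=\R$ or $\C$. View $L$ as a subgroup of $S=PSL_2(k)$, and let $U=\{u_\tau:\tau\in k\}$ be the group of translations. The group $S$ has nonarithmetic cocompact lattices \cite{GPS}. By Margulis's commensurator theorem \cite{Mar}, the commensurator $\Gamma$ of such a lattice is again a cocompact lattice, and it is its own commensurator. We take $X=S/\Gamma$.

We use three known results.
\begin{itemize}
\item The group $U$ acts minimally on $X$ \cite{Vee}.
\item The closure of a diagonal $U$-orbit in $X^n$ is an orbit of a closed connected subgroup of $S^n$ containing the diagonal copy of $U$ \cite{Rat91}.
\item The action of $S$ on $X$ is mixing of all orders \cite{Moz}.
\end{itemize}
The following consequence of Ratner's work is well known for $k=\R$, see \cite{Rat83} and the introduction of \cite{BDP}. We include the argument.

\begin{lemma}\label{lem:ratner}
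If $x_1,\dots,x_n\in X$ lie in different $U$-orbits, then the $U$-orbit of $x=(x_1,\dots,x_n)$ is dense in $X^n$.
\end{lemma}

\begin{proof}
Let $Jx$ be the orbit closure. By minimality, $J$ projects onto each factor $S$. The real Lie algebra of $S$ is simple. So by Goursat's lemma, either $J=S^n$, or the projection of $J$ to some pair of factors $i\ne j$ is the graph of an automorphism of $S$.

In the second case the automorphism fixes $U$ pointwise. It is induced by a M\"obius or anti-M\"obius map which commutes with all translations, so it is conjugation by some $u\in U$. Then the diagonal $S$-orbit of $(x_i,u^{-1}x_j)=(g\Gamma,g'\Gamma)$ is compact. Hence $g\Gamma g^{-1}$ and $g'\Gamma g'^{-1}$ are commensurable, and $g^{-1}g'\in\Gamma$. This gives $x_j=ux_i$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aff} for $k=\R,\C$]
Let $x_1,\dots,x_n$ be distinct, and let $Y\subset X^n$ be the closure of the $L$-orbit of this tuple. Write $x_i=u_{\tau_i}y_{c(i)}$, where $y_1,\dots,y_r$ lie in different $U$-orbits. Since $U$ is abelian, Lemma \ref{lem:ratner} shows that $Y$ contains $(u_{\tau_i}q_{c(i)})_i$ for every $q\in X^r$.

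Now apply the powers of an element of $L$ whose multiplier $\alpha$ has $|\alpha|>1$. We find that $Y$ contains $(u_{\alpha^m\tau_i}q_{c(i)})_i$ for all $m$ and $q$. If $i\ne j$ and $c(i)=c(j)$, then $\tau_i\ne\tau_j$, so $\alpha^m(\tau_i-\tau_j)\to\infty$. Let $O_1,\dots,O_n$ be nonempty open sets. By mixing of all orders, for large $m$ each of the $r$ sets
$$\bigcap_{i:\,c(i)=c}u_{\alpha^m\tau_i}^{-1}O_i$$
is nonempty. Hence $Y$ meets $O_1\times\dots\times O_n$.
\end{proof}

\section{The nonarchimedean case}

Here we construct the space directly, in any characteristic. Random patterns combined with successive approximation of subshifts were used by Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV} to produce proximal actions. In our situation every difference between two configurations must in addition propagate all the way down a tree.

\subsection{Definitions}
The absolute values of the multipliers of $L$ form a group $\rho^{\Z}$ with $0<\rho<1$. Let $V$ be the set of closed balls in $k$ with radius in $\rho^\Z$. Under inclusion it is a tree, in which each ball has one parent and $Q\ge2$ children. The group $L$ acts transitively on $V$, with compact open stabilizers.

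Let $T(v)$ be the set of balls contained in $v$, and $T(v,m)$ the set of those at depth at most $m$ below $v$. Let $D$ be the unit ball and $T_m=T(D,m)$. Two balls are \emph{nested} if one contains the other. A \emph{frame} at $v$ is an element $h\in L$ with $hD=v$. For each $v\in T(D)$ we fix a frame $t_v$ at $v$.

The group $L$ acts continuously on $\{0,1\}^V$ by $(gx)(v)=x(g^{-1}v)$. The \emph{$m$-pattern} of $x$ in the frame $h$ is the function
$$x[h]_m:T_m\to\{0,1\},\qquad v\mapsto x(hv).$$
A \emph{subshift} is a nonempty closed invariant set $X\subset\{0,1\}^V$, and $\Lambda_m(X)$ denotes the set of $m$-patterns of its elements.

We say that $X$ has the \emph{gluing property}, with constant $R$, if the following holds. Whenever $x,y\in X$ and $w$ lies at depth $R$ below $v$, some element of $X$ equals $x$ outside $T(v)$ and equals $y$ on $T(w)$. The full shift has this property.

\begin{lemma}\label{lem:move}
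Suppose that $\varphi\in L$ moves some ball in $T(v,m)$. Then at each depth at least $m$ below $v$, there are at most $Q^m$ balls $b$ such that $b$ and $\varphi b$ are nested.
\end{lemma}

\begin{proof}
We may assume that $v=D$. Let $\lambda$ be the multiplier of $\varphi$. If $|\lambda|\ne1$, then any such $b$ contains the unique fixed point of $\varphi$, so there is at most one.

If $|\lambda|=1$, then a ball $b$ with center $z$ and radius $r\le\rho^m$ is nested with $\varphi b$ exactly when $|\varphi z-z|\le r$. Suppose there is such a ball in $D$. Then $|\lambda-1|>\rho^m$, for otherwise $|\varphi z-z|\le\rho^m$ on all of $D$, and $\varphi$ would fix every ball of $T_m$. The centers $z,z'$ of two such balls satisfy $|\lambda-1||z-z'|\le r$. So the two balls have the same $m$-th ancestor.
\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{prop:step}
Let $X$ be a subshift with the gluing property and let $m\ge0$. There are a subshift $X'$ with the gluing property and an integer $m'>m$ such that $\Lambda_m(X')=\Lambda_m(X)$ and the following holds.

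If $x_1,\dots,x_n\in X'$ have pairwise different $m$-patterns in a frame $h$, and $p_1,\dots,p_n\in\Lambda_m(X)$, then there is a frame $h'$ with $h'T_m\subset hT_{m'}$ and $x_i[h']_m=p_i$ for all $i$.
\end{proposition}

\begin{proof}
Necessarily $n\le n_0:=2^{|T_m|}$. Let $R$ be a gluing constant for $X$. For a large integer $s>m$, put
$$E=s+R+m,\qquad J=n_0E,\qquad P=J+E .$$
Constants below may depend on $Q$, $m$ and $R$, but not on $s$.

The \emph{stem} of a ball $u$ is the union of the sets $T(u',m)$, where $u'$ runs over $u$ and its first $J$ ancestors. Let $N$ be the stem of $D$. Then $|N|=O(s)$ and $N\cap T(D)=T_m$. Let $\Lambda_N$ be the set of restrictions to $N$ of elements of $X$.

Let $I$ be the set of triples $\iota=(\sigma,w,\tau)$, where $\sigma,\tau\in\Lambda_N$ and $w\subset D$ is a ball of depth $\ell(\iota)\in[P,2P]$. Note that $|I|=e^{O(s)}$. For each $\iota$ there is $\beta_\iota\in X$ with
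\begin{equation}\label{eq:block}
\beta_\iota(b)=\sigma(b),\qquad\beta_\iota(t_wb)=\tau(b)\qquad(b\in N).
\end{equation}
Indeed, $t_wN$ lies in the subtree of the $J$-th ancestor of $w$, and $P-J-R>m$, so the gluing property applies. We call the $\beta_\iota$ \emph{blocks}.

\medskip\noindent\textbf{Step 1: choice of the blocks.}
A \emph{test} consists of an integer $n\le n_0$ together with $\iota_i\in I$, $g_i\in L$ and $p_i\in\Lambda_m(X)$ for $1\le i\le n$, subject to two conditions:
\begin{enumerate}
\item[(T1)] $g_iD$ is contained in $D$ and has depth at most $\ell(\iota_i)-E$;
\item[(T2)] if $i\ne j$ and $\iota_i=\iota_j$, then $g_ib$ and $g_jb$ are nested for at most $Q^m$ balls $b\subset D$ of depth $s$.
\end{enumerate}
The blocks \emph{pass} the test if there is a ball $b'\subset D$ of depth $s+R$ such that
$$\beta_{\iota_i}[g_it_{b'}]_m=p_i\qquad(1\le i\le n).$$
We claim that for large $s$ the blocks can be chosen to satisfy (\ref{eq:block}) and to pass every test.

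Only the restrictions of the $g_i$ to $T_E$ matter. An affine map preserving $D$ acts on $T_E$ through its two coefficients modulo the ball of radius $\rho^E$. So there are at most $Q^{2P+1}Q^{2E}$ possible restrictions of each $g_i$, and the number of tests is $e^{O(s)}$.

Start with any blocks satisfying (\ref{eq:block}). For $\iota=(\sigma,w,\tau)$, call a ball $v\subset D$ \emph{free} if its $m$-th ancestor does not contain $w$. At each depth at most $Q^m$ balls are not free. If $v$ is free, then so are its descendants, and $T(v)$ is disjoint from $N$ and from $t_wN$.

For every $\iota$, give each free ball $v$ of depth at most $\ell(\iota)$ an \emph{instruction}. The instructions are chosen independently and uniformly from the following list:
\begin{itemize}
\item do nothing;
\item for some ball $v'$ at depth $R$ below $v$, and some labeling $q$ of $T(v',m)$ which occurs in $X$, alter the block inside $T(v)$ so that it equals $q$ on $T(v',m)$ and still belongs to $X$.
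\end{itemize}
The gluing property makes each instruction possible, and the length of the list is bounded by a constant. Carry out the instructions in order of increasing depth. The resulting blocks still satisfy (\ref{eq:block}).

Fix a test. Call a ball $b\subset D$ of depth $s$ a \emph{trial} if each $g_ib$ is free for $\iota_i$, and if $g_ib$ and $g_jb$ are not nested whenever $i\ne j$ and $\iota_i=\iota_j$. By (T2) there are at least $Q^s-(n_0^2+n_0)Q^m$ trials. For each trial $b$, fix a ball $b'$ at depth $R$ below it.

Consider the following event. For each $i$, the instruction at $g_ib$ in block $\iota_i$ is to write $p_i$ in the frame $g_it_{b'}$, and all other instructions in $T(g_ib,R+m)$ in that block are to do nothing. By (T1), all these balls do receive instructions. The $n$ sets of instructions involved are disjoint and of bounded size, so the event has probability at least a constant $\eta>0$. If it occurs, then no later instruction changes the patterns written, and the test is passed.

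The events of two trials $b,\tilde b$ involve a common instruction only if some $g_j\tilde b$ is within distance $R+m$ of some $g_ib$ in the tree. For a given $b$, this holds for a bounded number of $\tilde b$. So for large $s$ we can select $cQ^s$ trials with independent events, where $c>0$ is a constant. The test therefore fails with probability at most $(1-\eta)^{cQ^s}$. As there are only $e^{O(s)}$ tests, the claim follows. We now fix $s$ and blocks which pass every test.

\medskip\noindent\textbf{Step 2: the subshift.}
A \emph{marking} of $x\in\{0,1\}^V$ is a set of marked balls, together with a frame $h_u$ at $u$ and an index $\iota_u\in I$ for each marked ball $u$, such that:
\begin{enumerate}
\item[(M1)] every ball lies at depth less than $2P$ in some marked ball;
\item[(M2)] the first marked balls strictly below a marked ball $u$ are all the balls at depth $\ell(\iota_u)$ below it;
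\item[(M3)] $x(h_ub)=\beta_{\iota_u}(b)$ for every marked $u$ and all $b\in N\cup T_{\ell(\iota_u)+m}$.
\end{enumerate}
Let $X'$ be the set of configurations which admit a marking. It is invariant. It is closed, because the frames at a given ball form a compact set.

Markings can be built from the top down. Suppose that the stem of $u$ carries labels which, in a frame $h_u$, form some $\sigma\in\Lambda_N$. We may then lay down at $u$ any block whose index begins with $\sigma$. Let $u'$ be a ball at depth $\ell(\iota_u)$ below $u$. Since $P\ge J$, the stem of $u'$ lies in the region just labeled, so it again carries an element of $\Lambda_N$ in any frame. The rest of $T(u')$ is still unlabeled. We can therefore continue independently at each such $u'$. Starting from larger and larger balls and taking a limit shows that $X'\ne\emptyset$.

In the same way, given $x\in X'$ with a marking and a marked ball $u_0$, we may keep $x$ outside $T(u_0)$ and on the stem of $u_0$, and redo all choices from $u_0$ downwards. The result is in $X'$, because condition (M3) for marked balls outside $T(u_0)$ involves $T(u_0)$ only through $T(u_0,m)$.

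By (M1)--(M3), every set $T(v,m)$ is covered by a single block, so $\Lambda_m(X')\subset\Lambda_m(X)$. Equality holds because we may choose a block with any prescribed $\tau$.

To check gluing, let $x,y\in X'$ with markings, and let $w$ be at depth $6P$ below $v$. There is a $y$-marked ball $u\supset w$ at distance less than $2P$ from $w$. There is an $x$-marked ball $u_0\supset u$ whose distance from $u$ lies in $[2P,4P]$. Then $u_0\subset v$. Write the latter distance as a sum of two integers in $[P,2P]$, and redo $x$ below $u_0$, using blocks of these two depths along the path to $u$. By (\ref{eq:block}), the second block can be chosen to reproduce the labels of $y$ on the stem of $u$. On $T(u)$ we then use $y$ with its marking, and elsewhere we continue arbitrarily. Hence $X'$ has the gluing property with constant $6P$.

\medskip\noindent\textbf{Step 3: independence.}
Let $x_i$, $h$ and $p_i$ be as in the statement, and fix a marking of each $x_i$. Choose a descending path $hD=w_0\supset w_1\supset\cdots$. Marked balls on a path are at least $P=J+E$ apart. So for each $i$, fewer than $E$ of the balls $w_0,\dots,w_J$ are followed by an $x_i$-marked ball at a positive distance less than $E$. Since $J=n_0E$, there is a ball $w$ among $w_0,\dots,w_J$ for which this happens for no $i$.

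Let $u_i$ be the smallest $x_i$-marked ball containing $w$, with frame $h_i$ and index $\iota_i$. Let $f$ be a frame at $w$, and put $g_i=h_i^{-1}f$. Then (T1) holds by the choice of $w$.

The set $hT_m=T(w_0,m)$ is covered by the block at $u_i$. Indeed, if $u_i\supset w_0$, then it lies in $T(u_i,\ell(\iota_i)+m)$, and otherwise it lies in the stem of $u_i$. So $x_i=\beta_{\iota_i}\circ h_i^{-1}$ on $hT_m$. Suppose that $i\ne j$ and $\iota_i=\iota_j$. As $x_i$ and $x_j$ differ on $hT_m$, the map $\varphi=h_jh_i^{-1}$ moves a ball in $hT_m$. The balls $g_ib$ and $g_jb$ are nested exactly when $\varphi fb$ and $fb$ are. Lemma \ref{lem:move} thus gives (T2).

The blocks pass this test, say at $b'$. By (M3), the frame $h'=ft_{b'}$ satisfies $x_i[h']_m=p_i$ for all $i$. Finally, $h'T_m\subset hT_{m'}$ for $m'=J+E$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:aff} for nonarchimedean $k$]
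Let $X_0$ be the full shift and $m_0=0$. Obtain $(X_{j+1},m_{j+1})$ from $(X_j,m_j)$ by Proposition \ref{prop:step}. Then $\Lambda_{m_j}(X_l)=\Lambda_{m_j}(X_j)$ for all $l\ge j$. Put
$$X=\{x:x[h]_{m_j}\in\Lambda_{m_j}(X_j)\text{ for all }j\text{ and all }h\in L\}.$$
Every limit point of a sequence $y_l\in X_l$ lies in $X$. So $X$ is a subshift with $\Lambda_{m_j}(X)=\Lambda_{m_j}(X_j)$ for all $j$. In particular it has at least two points.

Let $x_1,\dots,x_n\in X$ be distinct, let $y_1,\dots,y_n\in X$, and let $F\subset V$ be finite. Choose $h$ and $j$ such that $hT_{m_j}$ contains $F$ and the patterns $x_i[h]_{m_j}$ are pairwise different. On $hT_{m_{j+1}}$, each $x_i$ agrees with an element of $X_{j+1}$. Proposition \ref{prop:step} therefore gives $h'$ with $x_i[h']_{m_j}=y_i[h]_{m_j}$ for all $i$. So $hh'^{-1}x_i$ agrees with $y_i$ on $F$, and the orbit of $(x_1,\dots,x_n)$ is dense.

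If $X$ were finite, it would follow that some element of $L$ maps two distinct points to the same point. Hence $X$ is infinite.
\end{proof}

\section{Solvable groups}

We use the following theorem of Groves \cite{Gro}, in the form given by Breuillard \cite{Br07}. If $G$ is finitely generated, solvable and not virtually nilpotent, then a finite index subgroup $H$ has a homomorphism to $\Aff(K)$, for some field $K$, whose image is not virtually nilpotent.

\begin{lemma}\label{lem:dense}
For such a group $G$, some finite index subgroup has a homomorphism onto a dense subgroup of an expanding group.
\end{lemma}

\begin{proof}
Identify $H$ with its image. We may assume that $K$ is finitely generated. Since $H$ is finitely generated and not virtually abelian, it contains a nontrivial translation, and also an element $a$ whose multiplier $\alpha$ has infinite order. By \cite[Lemma 4.1]{Tits}, $K$ embeds in a local field $k$ with $|\alpha|\ne1$. After inverting $a$ and conjugating if necessary, we have $|\alpha|<1$ and $a(z)=\alpha z$.

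Let $k_1\subset k$ be $\R$, $\mathbb Q_p$ or $\mathbb F_p((\alpha))$, according to the type of $k$. Then $k$ is finite over $k_1$. Every closed additive subgroup $W\subset k$ with $\alpha W=W$ is a $k_1$-subspace. In positive characteristic this is immediate. In characteristic zero, $W$ coincides near $0$ with an $\alpha$-invariant subspace, namely its identity component if $k_1=\R$ and its span if $k_1=\mathbb Q_p$. Since $\alpha^n\to0$, it is equal to that subspace.

It follows that the closed subring $k_0$ generated by the multipliers of $H$ is a finite-dimensional $k_1$-algebra. It is a domain, and so a local field. Let $W\neq0$ be the closure of the group of translations in $H$. It is a vector space over $k_0$. If $h(z)=\lambda z+\beta$ lies in $H$, then $aha^{-1}h^{-1}$ is translation by $(\alpha-1)\beta$, so $\beta\in W$.

Choose a $k_0$-linear surjection $\theta:W\to k_0$. Then $(\lambda,\beta)\mapsto(\lambda,\theta\beta)$ is a homomorphism from $H$ to $\Aff(k_0)$, and the translations in its image are dense in $k_0$. The closure of the image is expanding, provided that for $k_0=\R$ we first pass to the elements with positive multiplier.
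\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solv}]
If $G$ is virtually nilpotent, then Theorem \ref{thm:king} applies to each of its finite index subgroups. Otherwise combine Lemma \ref{lem:dense} with Theorem \ref{thm:aff}.
\end{proof}

The three families named in the introduction are themselves dense in expanding groups. For $BS(1,n)$, use $z\mapsto z+1$ and $z\mapsto nz$ over $\R$. For $(\Z/p)\wr\Z$, use $z\mapsto z+1$ and $z\mapsto tz$ over $\mathbb F_p((t))$. For $\Z^2\rtimes_A\Z$, project $\R^2$ onto the expanding eigenline of $A$ along the contracting one; the image of $\Z^2$ is dense.

\section{Remarks and questions}

\textbf{The optimal order.}
We do not know whether the number $2b+2$ in Theorem \ref{thm:king} is best possible. The proof needs that many points only when no fewer than $b+1$ nondeterministic halfspaces cover the group. For example, an infinite $\Z^2$-system with fourfold TMSJ cannot have two opposite nondeterministic characters. Does such a system exist?

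\textbf{Other groups.}
It is easy to find nonsolvable groups for which King's theorem fails, such as Thompson's group $V$ acting on the Cantor set. Our results do not decide whether every finitely generated group that is not virtually nilpotent has an infinite system with TMSJ of all orders, nor whether the passage to a finite index subgroup in Theorem \ref{thm:solv} is needed. For the weaker property of admitting a nontrivial minimal proximal action, the corresponding characterization of virtually nilpotent groups is known \cite{FTV}.

\end{document}
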